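\documentclass[a4paper,11pt]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\sat}{\textnormal{sat}}
\newcommand{\vbl}{\textnormal{vbl}}
\newcommand{\poly}{\textnormal{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Faster Sampling with Many Solutions: Soft Constraints and Sparsification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study exact uniform sampling from CNF formulas that are satisfied by at least an $\eps$ fraction of all assignments.
Our main result is a sampler for 2-CNF formulas with $n$ variables and $m$ clauses whose expected running time is $O(\eps^{-0.203}+m+n)$.
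The previous bound, due to Cardinal, Nummenpalo and Welzl, was $O(\eps^{-0.617}(m+n))$.
The same method samples and approximately counts the solutions of any 2-CNF formula, and the independent sets of any graph, in time $O^*(1.1241^n)$.
For 3-CNF formulas we sample in expected time $O^*(\eps^{-0.880})$, which answers a question of the same authors.
Finally, we reduce sampling from $k$-CNF formulas to exact counting on formulas of size $O(\log(2/\eps))$.
Combined with the subexponential counting algorithms announced in October 2026, on which none of our other results depends, this gives expected time $O^*(\eps^{-\delta})$ for every $k$ and every $\delta>0$.
\end{abstract}

\section{Introduction}

A formula with many solutions ought to be easy. If an $\eps$ fraction of the assignments satisfy it, then guessing at random produces a uniformly distributed solution after $1/\eps$ attempts on average. When clauses are short, one can hope to use their structure and pay only $\eps^{-\delta}$ for some $\delta<1$. This paper asks how small $\delta$ can be. We write \emph{Sample-$k$-SAT} for the task of producing an exactly uniform solution of a satisfiable $k$-CNF formula.

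\subsection{Background and previous work on sampling}

Hirsch~\cite{Hirsch} showed that a breadth-first branching algorithm finds a solution of a $k$-CNF formula deterministically in time polynomial in $1/\eps$ and the input size. Cardinal, Nummenpalo and Welzl~\cite{CNW} took up the sampling problem. Their main theorem solves Sample-2-SAT in expected time $O(\eps^{-0.617}(m+n))$, and we know of no later improvement of this exponent. They observed that polynomial time is impossible unless $NP=RP$. For 3-CNF formulas they find a solution in randomized time $O^*(\eps^{-0.936})$ and in deterministic time $O^*(\eps^{-2.27})$. They asked whether an exponent below $1$ is possible for Sample-3-SAT, and whether it is possible for deterministic search.

In terms of $n$ alone, Wahlstr\"om's counting algorithm~\cite{Wahlstrom} solves Sample-2-SAT in time $O^*(1.2377^n)$. Goldberg, Lapinskas and Richerby~\cite{GLR} approximately count independent sets in time $O^*(1.2041^n)$ by branching until correlation decay~\cite{Weitz} applies. The work closest to ours in technique is that of Clinch, Gaspers, Mackenzie and Wang~\cite{CGMW}. They branch on vertices of high degree, stop early, and sample from the union of the unfinished subproblems. This gives approximate counting in time $O^*(1.1869^n)$ for independent sets and $O^*(1.2373^n)$ for 2-CNF formulas.

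In October 2026 two preprints~\cite{OpenAI,Claude} announced deterministic algorithms that count the solutions of a $k$-CNF formula in time $2^{o(n)}$, contradicting the Exponential Time Hypothesis. Parameterized consequences are studied in~\cite{AfterETH}. A bound of $2^{o(n)}$ does not by itself give a bound in terms of $\eps$, because $n$ can be arbitrarily large compared with $\log(1/\eps)$.

\subsection{Our results}

Section~\ref{sec:trees} sets up rejection sampling on a search tree. As a warm-up we deduce in Section~\ref{sec:warmup} that Sample-$k$-SAT has an exponent below $1$ for every $k$. For $k=3$ the exponent is below $0.880$, which settles the first question of~\cite{CNW}.

The rest of Section~\ref{sec:random} proves our main result, Theorem~\ref{thm:main}: Sample-2-SAT can be solved in expected time $O(\eps^{-0.203}+m+n)$. The exponent is less than a third of the previous one. We first turn the formula into a graph without increasing the number of variables. We then bound the number of independent sets in each subproblem by the partition function of a model in which edges are only \emph{soft} constraints. This bound can be approximated in polynomial time, and an interpolation inequality (Lemma~\ref{lem:soft}) controls how far it is from the truth. Corollary~\ref{cor:n} lowers both bases of~\cite{CGMW} to $1.1241$.

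In Section~\ref{sec:small} we adapt the sparsification lemma of Impagliazzo, Paturi and Zane~\cite{IPZ} so that $\log(1/\eps)$ takes the place of $n$. If the counting algorithms of~\cite{OpenAI,Claude} are correct, it follows that every positive exponent is achievable, for every $k$, both for sampling and for deterministic search (Corollary~\ref{cor:all}). This corollary is the only statement that relies on those preprints.

\subsection{Notation}

We mostly follow~\cite{CNW}. A formula $F$ is a set of $m$ clauses over a set $V$ of $n$ variables, and a clause is a set of literals on distinct variables. Clauses of a $k$-CNF have exactly $k$ literals, and those of a $(\le k)$-CNF have at most $k$. We write $\sat(F)$ for the set of solutions, $\vbl(F)$ for the set of variables that occur in $F$, and $F^{[\rho]}$ for the formula left after applying a partial assignment $\rho$. For a graph $G$, the number of independent sets is $Z(G)$, and $N[v]$ consists of $v$ and its neighbors. The width $k$ is a constant, $O^*$ hides factors polynomial in the input size, and $\log$ is to base $2$. Linear time bounds refer to the usual word RAM.

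\section{Rejection sampling on search trees}
\label{sec:trees}

A \emph{trial of weight $U$} for a finite set $A$ is a randomized procedure that returns each element of $A$ with probability exactly $1/U$ and otherwise fails. Repeating it until it succeeds yields a uniform element of $A$ after $U/|A|$ runs in expectation. Given trials of weights $U_1,U_2$ for two disjoint sets, we obtain a trial of weight $U_1+U_2$ for their union by running the $i$th one with probability $U_i/(U_1+U_2)$.

A \emph{search tree} is a rooted tree of polynomial depth in which every node has a description of polynomial size and at most $k$ children, computable in polynomial time. Some $Z\ge1$ of its leaves are \emph{solutions}. A \emph{bound} is a polynomial-time computable function $U$ from the nodes to the nonnegative integers that equals $1$ on solutions, equals $0$ on the other leaves, and satisfies
\[
U(v)\ \ge \sum_{w\text{ child of }v}U(w)
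\]
at all internal nodes. We call a node $v$ \emph{heavy} if $U(v)>4Z$.

Sampling by descending along such a bound is a known technique~\cite{Huber,CGMW}, and so is refining the bound adaptively~\cite{Kuck}. We need the following accounting of its cost.

\begin{lemma}
\label{lem:tree}
Consider a search tree with a bound for which at most $h$ nodes are heavy.
\begin{enumerate}
\item[(a)] Given an integer $T\ge h$, we can construct in time $O^*(T+1)$ a trial for the set of solutions that has known weight at most $4(kh+1)Z$ and runs in expected polynomial time.
\item[(b)] Without knowing $h$ or $Z$, we can sample a uniform solution in expected time $O^*(h+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We maintain a set $\Phi$ of nodes, initially just the root. A \emph{step} takes an internal node in $\Phi$ with the largest value of $U$, if there is one, and replaces it by its children. Every solution always lies in the subtree of exactly one node of $\Phi$. Let $U(\Phi)=\sum_{v\in\Phi}U(v)$.

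To run a trial, choose $v\in\Phi$ with probability $U(v)/U(\Phi)$. From the current node $v$ move to each child $w$ with probability $U(w)/U(v)$, and fail with the remaining probability. Continue until a leaf is reached. The probabilities telescope, so each solution is reached with probability $1/U(\Phi)$. If $\Phi$ is kept in a balanced search tree with partial sums, steps and trials take polynomial time.

Leaves are not heavy. Hence, as long as $\Phi$ contains a heavy node, each step expands one. After at most $h$ steps there is none left, and at that moment $|\Phi|\le kh+1$ and $U(\Phi)\le4(kh+1)Z$. Later steps do not increase $U(\Phi)$. Performing $T$ steps proves (a).

For (b), alternate steps and trials until a trial succeeds. Each trial is uniform conditioned on success, and after $h$ steps each succeeds with probability at least $1/(4(kh+1))$.
\end{proof}

To count heavy nodes we use the standard estimate for branching algorithms (compare~\cite{Hirsch,CNW}). Suppose that each node $v$ has an integer \emph{level} $\ell(v)$, which is $0$ at the root and strictly increases from parent to child.

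\begin{lemma}
\label{lem:level}
Let $\beta>0$, and let $\mathcal S$ be a set of nodes that is closed under taking parents. If every $v\in\mathcal S$ satisfies $\sum_{w\text{ child of }v}2^{-\beta(\ell(w)-\ell(v))}\le1$, then at most $2^{\beta\ell}$ nodes of $\mathcal S$ have level $\ell$.
\end{lemma}

\begin{proof}
Walk down from the root, using the terms of the sum as transition probabilities, and stop on leaving $\mathcal S$. The walk visits $v\in\mathcal S$ with probability $2^{-\beta\ell(v)}$, and it visits at most one node of each level.
\end{proof}

\section{Randomized algorithms for Sample-$k$-SAT and Sample-2-SAT}
\label{sec:random}

\subsection{A warm-up algorithm for Sample-$k$-SAT}
\label{sec:warmup}

Let $\delta_k\in(0,1)$ be the solution of $\sum_{i=1}^k2^{-i\delta_k}=1$. In particular $\delta_3<0.880$.

\begin{proposition}
\label{prop:k}
Let $k\ge2$ and let $F$ be a $k$-CNF formula with $|\sat(F)|\ge\eps2^n$. A uniform solution of $F$ can be sampled in expected time $O^*(\eps^{-\delta_k})$.
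\end{proposition}

\begin{proof}
The nodes of our tree are partial assignments $\rho$, and $\ell(\rho)$ is the number of assigned variables. If $F^{[\rho]}$ contains the empty clause, then $\rho$ is a leaf with $U(\rho)=0$. Otherwise let $U(\rho)=2^{n-\ell(\rho)}$. If $F^{[\rho]}$ is nonempty, pick a clause $\{u_1,\dots,u_j\}$ in it, and let the $i$th child set $u_1,\dots,u_{i-1}$ to $0$ and $u_i$ to $1$. If $F^{[\rho]}$ is empty, branch on an unassigned variable, or declare $\rho$ a solution if there is none. Then $U$ is a bound and $Z=|\sat(F)|$.

A heavy node has level less than $\log(1/\eps)$. Its formula is nonempty, as otherwise $U(\rho)\le Z$. Applying Lemma~\ref{lem:level} with $\beta=\delta_k$ to the nodes with nonempty formulas shows that $O(\eps^{-\delta_k})$ nodes are heavy. Now use Lemma~\ref{lem:tree}(b).
\end{proof}

For $k=2$ we will improve both the branching rule and the bound $U$.

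\subsection{From 2-CNF formulas to graphs}

The next lemma extends the bijection between the downsets and the antichains of a partial order. The underlying correspondence is known in the theory of median graphs and event structures~\cite{BC,DHHM}. What matters here is that it is efficient and adds no variables.

\begin{lemma}
\label{lem:graph}
Given a satisfiable $(\le2)$-CNF formula $F$ on $n$ variables, we can compute in polynomial time a graph $G$ with at most $n$ vertices, together with a polynomial-time computable bijection from the independent sets of $G$ to $\sat(F)$.
\end{lemma}

\begin{proof}
Identify each assignment with its set of true variables. Find one solution, and negate variables so that it becomes the empty set. Every clause now contains a negative literal.

Among the variables that lie in some solution, call two equivalent if they lie in exactly the same solutions. Let $P$ contain one variable from each class. For $x\in P$ let $A_x\subseteq V$ be the intersection of all solutions containing $x$. The relation $y\preceq x \iff y\in A_x$ is a partial order on $P$. Let $G$ have vertex set $P$, with distinct $x,y$ adjacent if they are comparable or if no solution contains both. All of this can be computed by solving polynomially many instances of 2-SAT~\cite{APT}.

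Map an independent set $I$ to $A_I=\bigcup_{x\in I}A_x$. We claim that $A_I$ is a solution. A clause $\{\bar u,w\}$ is satisfied because $u\in A_x$ implies $w\in A_x$. If a clause with only negative literals were violated, its variables would lie in $A_x\cup A_{x'}$ for some $x,x'\in I$, possibly equal. Some solution contains both $x$ and $x'$, and this solution would violate the clause as well.

Since $I$ is an antichain, it is the set of maximal elements of $A_I\cap P$, so the map is injective. Conversely, let $A$ be a solution and let $I$ be the set of maximal elements of $A\cap P$. Then $I$ is independent and $A_I\subseteq A$. Every $y\in A$ is equivalent to an element of $A\cap P$, which lies below some $x\in I$. Hence $y\in A_x$, and so $A_I=A$.
\end{proof}

\subsection{Soft constraints}

For a graph $G$ and a vertex set $S$, let $e(S)$ be the number of edges inside $S$. For $\gamma\in[0,1]$ define
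\[
Z_\gamma(G)=\sum_{S\subseteq V(G)}\gamma^{e(S)},
\]
where $0^0=1$. This quantity is nondecreasing in $\gamma$, and it runs from $Z_0(G)=Z(G)$ to $Z_1(G)=2^{|V(G)|}$. The following inequality says that for small $\gamma$ it is close to the lower end on a logarithmic scale, whatever the graph.

\begin{lemma}
\label{lem:soft}
For every graph $G$ on $n$ vertices, every $\gamma\in[0,1]$ and every $\theta$ with $\log(1+\gamma)\le\theta\le1$,
\[
Z_\gamma(G)\le Z(G)^{1-\theta}\,2^{\theta n}.
\]
\end{lemma}

\begin{proof}
The right-hand side is nondecreasing in $\theta$, so let $\theta=\log(1+\gamma)$. The cases $\gamma\in\{0,1\}$ are trivial. For $t\ge0$ put
\[
f(t)=\ln\frac{2^n}{Z_{e^{-t}}(G)},\qquad \psi(t)=\ln\frac{2}{1+e^{-t}},\qquad\text{so that}\quad \psi'(t)=\frac1{1+e^{t}}.
\]
Fix $t>0$, and let $\E$ denote expectation over a set $S$ drawn with probability proportional to $e^{-te(S)}$. Order the vertices as $v_1,\dots,v_n$, and let $j_i=j_i(S)$ be the number of neighbors of $v_i$ in $S\cap\{v_1,\dots,v_{i-1}\}$. Then $e(S)=\sum_{i:\,v_i\in S}j_i$.

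We first bound $f$ from below. Consider the process that goes through the vertices in order and includes $v_i$ with probability $e^{-tj_i}/(1+e^{-tj_i})$. It produces $S$ with probability $e^{-te(S)}\prod_i(1+e^{-tj_i})^{-1}$. These probabilities sum to $1$, which can be rewritten as $e^{f(t)}=\E\exp\bigl(\sum_i\psi(tj_i)\bigr)$. By Jensen's inequality,
\begin{equation}
\label{eq:lower}
f(t)\ge\sum_i\E\,\psi(tj_i).
\end{equation}

Next we bound $f'(t)=\E\,e(S)$ from above. Conditioned on $S\setminus\{v_i\}$, the vertex $v_i$ lies in $S$ with probability $\psi'(tJ)$, where $J\ge j_i$ is its total number of neighbors in $S$. Since $\psi'$ is decreasing,
\begin{equation}
\label{eq:upper}
f'(t)\le\sum_i\E\bigl[j_i\,\psi'(tj_i)\bigr].
\end{equation}

To compare the two sums, note that for $s>0$
\[
\frac{\psi(s)}{s\,\psi'(s)}=\int_0^1\frac{1+e^{s}}{1+e^{us}}\,du .
\]
The logarithmic derivative of the integrand with respect to $s$ is $\frac{e^s}{1+e^s}-u\frac{e^{us}}{1+e^{us}}\ge0$, so this ratio is nondecreasing in $s$. Comparing $s=t$ with $s=tj$ gives
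\[
j\,\psi'(tj)\,\psi(t)\le\psi'(t)\,\psi(tj)
\]
for all integers $j\ge1$. For $j=0$ both sides vanish. Together with \eqref{eq:lower} and \eqref{eq:upper} this yields $f'(t)\psi(t)\le\psi'(t)f(t)$. Thus $f/\psi$ is nonincreasing on $(0,\infty)$, and it is at least its limit at infinity, which is $\log(2^n/Z(G))$. For $e^{-t}=\gamma$ we have $\psi(t)=(1-\theta)\ln2$, and we obtain $2^n/Z_\gamma(G)\ge(2^n/Z(G))^{1-\theta}$.
\end{proof}

The benefit of taking $\gamma>0$ is that $Z_\gamma$ can be approximated on graphs of larger degree. For an integer $d\ge1$, call $\gamma\in[0,1)$ \emph{$d$-unique} if the function $\phi(x)=\bigl(\frac{1+\gamma x}{1+x}\bigr)^d$ satisfies $|\phi'(x)|<1$ at its unique positive fixed point. We use the following case of a theorem on antiferromagnetic two-spin systems, namely the one with edge activities $\gamma$ and $1$ and external field $1$. For $\gamma=0$ it is due to Weitz~\cite{Weitz}.

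\begin{theorem}[Li, Lu and Yin~\cite{LLY}]
\label{thm:LLY}
Fix $D\ge2$ and a rational $\gamma\in[0,1)$ that is $d$-unique for all $1\le d\le D-1$. There is a deterministic algorithm that, given $\zeta>0$ and an $n$-vertex graph $G$ of maximum degree at most $D$, approximates $Z_\gamma(G)$ within a factor $1+\zeta$ in time $\poly(n,1/\zeta)$.
\end{theorem}

We set $\gamma_D=0$ for $D\le5$, and take the remaining parameters from Table~\ref{tab:main}.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc|c}
$D$ & $\gamma_D$ & $\theta_D$ & $\beta_D$ & $1/\beta_D+1/\theta_D-1$ is at least\\ \hline
6 & 0.19 & 0.26 & 0.329 & 5.88\\
7 & 0.28 & 0.36 & 0.302 & 5.08\\
8 & 0.333 & 0.415 & 0.279 & 4.99\\
9 & 0.395 & 0.4803 & 0.2601 & 4.9267\\
10 & 0.452 & 0.539 & 0.245 & 4.93\\
11 & 0.51 & 0.6 & 0.231 & 4.99\\
12 & 0.59 & 0.67 & 0.22 & 5.03\\
13 & 0.64 & 0.72 & 0.21 & 5.15\\
$\ge14$ & 1 & 1 & 0.2 & 5
\end{tabular}
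\caption{The parameters used at maximum degree $D$.}
\label{tab:main}
\end{table}

The sequence $\gamma_D$ is nondecreasing. Appendix~\ref{app} verifies that Theorem~\ref{thm:LLY} applies to $(D,\gamma_D)$ for $5\le D\le13$. Direct evaluation shows that for all $D\ge6$
\begin{equation}
\label{eq:params}
\log(1+\gamma_D)\le\theta_D,\qquad 2^{-\beta_D}+2^{-(D+1)\beta_D}\le1,\qquad \frac1{\beta_D}+\frac1{\theta_D}-1\ge\frac1{\delta_*},
\end{equation}
where $\delta_*=1/4.9267<0.20298$.

\subsection{A faster algorithm for Sample-2-SAT}

The branching rule limits the number of nodes near the root, while Lemma~\ref{lem:soft} limits the number of heavy nodes far from it. The two savings combine as follows.

\begin{proposition}
\label{prop:heavy}
For every graph $G$ on $n\ge1$ vertices there is a binary search tree whose solutions are the independent sets of $G$, with a bound for which at most
\[
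9(n+1)\min\bigl\{(2^n/Z(G))^{\delta_*},\ Z(G)\bigr\}
\]
nodes are heavy.
\end{proposition}

\begin{proof}
Write $Z=Z(G)$. A node is a pair $(I,W)$, where $I$ is the set of chosen vertices and $W$ the set of undecided ones. Its level is $n-|W|$. The root is $(\emptyset,V(G))$, and the nodes with $W=\emptyset$ are the solutions. At any other node pick a vertex $v$ of maximum degree in $G[W]$. The children are $(I,W_0)$ and $(I\cup\{v\},W_1)$, where $W_0=W\setminus\{v\}$ and $W_1=W\setminus N[v]$. The subtree of $(I,W)$ contains exactly $Z(G[W])\ge1$ solutions. In particular each level has at most $Z$ nodes, which proves the second estimate for any bound.

\emph{The bound.} Let $D(W)$ be the maximum degree of $G[W]$, with $D(\emptyset)=0$, and let $Y(W)=Z_{\gamma_{D(W)}}(G[W])$. For every $\gamma$ we have
\[
Z_\gamma(G[W])\ge Z_\gamma(G[W_0])+Z_\gamma(G[W_1]),
\]
because the two terms account for the sets that avoid $v$ and for those that contain $v$ but none of its neighbors. Passing to a child cannot increase $D(W)$, so $Y(W)\ge Y(W_0)+Y(W_1)$.

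We can compute deterministically in polynomial time a rational $\tilde Y(W)$ with $Y(W)\le\tilde Y(W)\le(1+1/n)Y(W)$ and $\tilde Y(\emptyset)=1$. For $D(W)\le13$ this follows from Theorem~\ref{thm:LLY}, and otherwise $Y(W)=2^{|W|}$. Define
\[
U(I,W)=\bigl\lfloor(1+1/n)^{|W|}\,\tilde Y(W)\bigr\rfloor .
\]
We have $(1+1/n)\tilde Y(W)\ge\tilde Y(W_0)+\tilde Y(W_1)$ and $|W_0|,|W_1|\le|W|-1$. Since $\lfloor a+b\rfloor\ge\lfloor a\rfloor+\lfloor b\rfloor$, the function $U$ is a bound. Moreover $U(I,W)\le(1+1/n)^{n+1}Y(W)\le4Y(W)$.

\emph{The heavy nodes.} A heavy node satisfies $Y(W)>Z$. This forces $D(W)\ge6$, as otherwise $Y(W)=Z(G[W])\le Z$. Group the heavy nodes by their level $\ell$ and by $D=\min\{D(W),14\}$. There are at most $9(n+1)$ groups. Fix one, with $M\ge1$ members, and abbreviate $\beta=\beta_D$ and $\theta=\theta_D$.

The nodes with $D(W)\ge D$ form a set closed under taking parents. At each of them the level increases by $1$ for one child and by at least $D+1$ for the other. Lemma~\ref{lem:level} and \eqref{eq:params} give
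\begin{equation}
\label{eq:first}
M^{1/\beta}\le2^{\ell}.
\end{equation}
Nodes of the same level have disjoint subtrees, so some member $(I,W)$ of the group has $Z(G[W])\le Z/M$. Applying Lemma~\ref{lem:soft} to $G[W]$ gives $Z<Y(W)\le(Z/M)^{1-\theta}2^{\theta(n-\ell)}$, that is,
\begin{equation}
\label{eq:second}
M^{1/\theta-1}<2^{n-\ell}/Z.
\end{equation}
The level cancels when we multiply \eqref{eq:first} and \eqref{eq:second}. By \eqref{eq:params} we get $M^{1/\delta_*}\le M^{1/\beta+1/\theta-1}\le2^n/Z$.
\end{proof}

\begin{theorem}
\label{thm:main}
Given a 2-CNF formula $F$ with $n$ variables and $m$ clauses, and an $\eps>0$ with $|\sat(F)|\ge\eps2^n$, an exactly uniform solution of $F$ can be sampled in expected time
\[
O\bigl(\eps^{-0.203}+m+n\bigr).
\]
If $\eps$ is not given, expected time $O^*(\eps^{-0.203})$ suffices.
\end{theorem}

\begin{proof}
The graph of Lemma~\ref{lem:graph} has at most $n$ vertices and at least $\eps2^n$ independent sets. So the second statement follows from Proposition~\ref{prop:heavy} and Lemma~\ref{lem:tree}(b). For the first, we shrink the formula to size $\poly(\log(2/\eps))$ before applying them.

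Let $Z=|\sat(F)|$ and $L=\lceil\log(1/\eps)\rceil+1$. As in~\cite{CNW}, choose greedily a maximal set $S$ of variable-disjoint clauses. Then $(3/4)^{|S|}\ge\eps$, and hence $|S|\le3L$. The set $X$ of all literals on $\vbl(S)$ has at most $12L$ elements and meets every clause. Put $K=L+\lceil\log(12L)\rceil$, and let $u_1,\dots,u_p$ be the literals of $X$ that occur in at least $2K$ clauses. Let $A_0$ be the set of solutions that make all the $u_i$ true, and let $A_1$ be the set of the other solutions.

\emph{A trial for $A_1$.} If $p=0$ then $A_1$ is empty and we omit this trial. Otherwise choose, for each $i$, a set of $K$ clauses $\{u_i,w\}$ whose literals $w$ are on distinct variables. Let $Q_i$ be the set of the $2^{n-K-1}$ assignments that make $u_i$ false and these $K$ literals true. It contains every solution in which $u_i$ is false. Pick $i$ uniformly and then $\alpha\in Q_i$ uniformly. Return $\alpha$ if it satisfies $F$ and $u_i$ is the first of $u_1,\dots,u_p$ that it makes false. This is a trial for $A_1$ with running time $O(m+n)$ and weight
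\[
P=p\,2^{n-K-1}\le2^{n-L}\le Z/2 .
\]
In particular $|A_1|\le Z/2$, and so $|A_0|\ge\eps2^n/2$.

\emph{A trial for $A_0$.} Since $A_0$ is nonempty, we can set all the $u_i$ to true. Call the resulting formula $F'$. Each of its clauses comes from a clause containing a literal of $X$ with fewer than $2K$ occurrences. So $F'$ has $O(L^2)$ clauses and $n'=O(L^2)$ variables, and it is computed in time $O(m+n)+\poly(L)$. The elements of $A_0$ are the solutions of $F'$ on $\vbl(F')$, extended by the values of the $u_i$ and by arbitrary values on the other $n-p-n'$ variables. Hence at least an $\eps/2$ fraction of the assignments to $\vbl(F')$ satisfy $F'$.

Apply Lemma~\ref{lem:graph} to $F'$, and then Proposition~\ref{prop:heavy} and Lemma~\ref{lem:tree}(a) with $T=\lceil9(n'+1)(2/\eps)^{\delta_*}\rceil$. (If the graph has no vertices, then $F'$ has a single solution and the trial is trivial.) This takes time $T\cdot\poly(L)$. By filling in the free variables at random after a success, we obtain a trial for $A_0$ of weight $O(T)\,|A_0|$.

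\emph{Combining the trials.} Together they form a trial for $\sat(F)$ of weight $O(T)\,Z$, which we repeat until it succeeds. The expected number of runs is $O(T)$. After division by $2^n$, both weights have $\poly(L)$ bits, so a run costs $\poly(L)$ apart from two things. Writing the final output costs $O(n)$, once. A run of the trial for $A_1$ costs $O(m+n)$, and the expected number of such runs is $P/Z\le1/2$. The total expected time is $\eps^{-\delta_*}\poly(L)+O(m+n)$, and $\delta_*<0.203$ absorbs the factor $\poly(L)$.
\end{proof}

The algorithm also improves the bounds that make no assumption on $\eps$.

\begin{corollary}
\label{cor:n}
For satisfiable 2-CNF formulas on $n$ variables, and for independent sets of graphs on $n$ vertices, a uniform solution can be sampled in expected time $O^*(1.1241^n)$. For $0<\zeta<1$, the number of solutions can be estimated within relative error $\zeta$, with probability at least $3/4$, in expected time $O^*(1.1241^n\zeta^{-2})$.
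\end{corollary}

\begin{proof}
By Lemma~\ref{lem:graph} it suffices to treat graphs. The minimum in Proposition~\ref{prop:heavy} is at most $2^{n\delta_*/(1+\delta_*)}=2^{n/5.9267}\le1.1241^n$. Sampling now follows from Lemma~\ref{lem:tree}(b). For counting, use Lemma~\ref{lem:tree}(a) with $T=\lceil9(n+1)1.1241^n\rceil$. The resulting trial has a known weight $U$ and succeeds with probability $Z/U=\Omega(1/T)$. By Chebyshev's inequality, $O(T\zeta^{-2})$ runs estimate this probability within relative error $\zeta$.
\end{proof}

Had we taken $\gamma_D=1$ for all $D\ge6$, the same proof would have given the exponent $0.329$ and the base $1.1869$ that~\cite{CGMW} obtains for independent sets. The gain beyond that point comes from the soft constraints.

\section{Arbitrarily small exponents}
\label{sec:small}

We now return to general $k$. The next lemma uses the algorithm and the counting argument of Impagliazzo, Paturi and Zane~\cite{IPZ}, with one change: we stop as soon as we see $t$ variable-disjoint clauses. Until then $O(t)$ literals meet all clauses, and this allows $t$ to replace $n$ throughout. Disjoint clauses and sunflowers are also the tools of Akmal and Williams~\cite{AW} for constant $\eps$.

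\begin{lemma}
\label{lem:sparse}
For all $k\ge2$ and $\eta>0$ there is a constant $c$ with the following property. Given a $k$-CNF formula $F$ and an integer $t\ge1$, we can compute in time $O^*(2^{\eta t})$ a list of $O(2^{\eta t})$ many $(\le k)$-CNF formulas over $V$ whose solution sets have union $\sat(F)$. Each has at most $m$ clauses, and each is either \emph{wide}, meaning that it comes with $t$ variable-disjoint clauses, or \emph{small}, meaning that it has at most $ct$ clauses.
\end{lemma}

\begin{proof}
Let $\lambda$ be a positive integer, to be fixed at the end. Put $r_0=1$, and for $j=1,\dots,k-1$ let
\[
b_j=4kr_{j-1}+2\sum_{g=1}^{j-1}r_{j-g}\,b_g,\qquad r_j=\lambda b_j .
\]
Then $B=b_1+\dots+b_{k-1}$ is a polynomial in $\lambda$. To \emph{reduce} a formula is to delete every clause that strictly contains another. For $1\le i<j\le k$, a \emph{$(j,i)$-heart} is a set $H$ of $j-i$ literals that is contained in at least $r_i$ clauses of size $j$. Its \emph{petals} are the sets $C\setminus H$, where $C$ runs over all clauses of size $j$ that contain $H$.

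\emph{The algorithm.} We build a binary tree of reduced formulas with root $F$. At a formula $G$, choose greedily a maximal set of variable-disjoint clauses. If it has at least $t$ members, output $G$ as wide. Otherwise the fewer than $2kt$ literals on its variables meet all clauses of $G$. If $G$ has no heart, then every literal lies in at most $r_{j-1}$ clauses of size $j$, and we output $G$ as small, with $c=2k(r_0+\dots+r_{k-1})$.

In the remaining case choose a $(j,i)$-heart $H$ with $(j,i)$ lexicographically smallest. One child is obtained by adding the clause $H$, the other by adding all its petals, and both are then reduced. An assignment satisfies $G$ if and only if it satisfies at least one child.

The clauses added in one step have equal size and are proper subsets of clauses of the reduced formula $G$. So they are new and survive the reduction. Each of them causes the deletion of a different old clause, so the number of clauses never grows. Call a clause \emph{marked} if it was added in some step.

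\emph{An invariant.} For $1\le i<j$, every set $H$ of $j-i$ literals lies in fewer than $2r_i$ marked clauses of size $j$. Indeed, this number can only grow in a step that adds clauses of size $j$. Such a step uses a $(j',i')$-heart $H'$ with $j'>j$. By minimality $H$ is not a $(j,i)$-heart, so before the step it lies in fewer than $r_i$ clauses of size $j$. If the step adds $H'$, the number grows by at most $1\le r_i$. If it adds petals, then $i'=j$, and each petal containing $H$ comes from a clause of size $j'$ containing the $j'-i$ literals of $H\cup H'$. There are fewer than $r_i$ such clauses, since otherwise $H\cup H'$ would be a $(j',i)$-heart with $i<i'$.

\emph{The size of the tree.} Consider the path from the root to an internal node $G$, and let $a_j$ be the number of clauses of size $j$ added along it. Fewer than $2kt$ literals meet all clauses of $G$, so by the invariant at most $4kt\,r_{j-1}$ of these added clauses are still present in $G$. Each of the others was deleted by an added clause of some size $g<j$. By the invariant, such a clause deletes fewer than $2r_{j-g}$ marked clauses of size $j$. Therefore
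\[
a_j\le4kt\,r_{j-1}+2\sum_{g=1}^{j-1}r_{j-g}\,a_g ,
\]
and $a_j\le b_jt$ follows by induction.

So the path has at most $Bt$ steps. A step that adds petals of size $i$ adds at least $r_i$ clauses, so at most $\sum_ia_i/r_i\le kt/\lambda$ steps add petals. The number of internal nodes is therefore at most
\[
(Bt+1)\sum_{q\le kt/\lambda}\binom{Bt}{q}\le(Bt+1)\left(\frac{e\lambda B}{k}\right)^{kt/\lambda}.
\]
As $B$ is polynomial in $\lambda$, we can fix $\lambda$ so that $(k/\lambda)\log(e\lambda B/k)<\eta$. The tree then has $O(2^{\eta t})$ nodes, and each takes polynomial time.
\end{proof}

\begin{theorem}
\label{thm:reduction}
Fix $k\ge2$ and $\delta>0$. Suppose we are given a $k$-CNF formula $F$ and an $\eps>0$ with $|\sat(F)|\ge\eps2^n$, as well as an oracle that counts the solutions of $(\le k)$-CNF formulas with $O(\log(2/\eps))$ variables and clauses. Then we can sample a uniform solution of $F$ in expected time $O^*(\eps^{-\delta})$, and we can find a solution deterministically in time $O^*(\eps^{-\delta})$. The hidden constants, including the one in the size of the oracle queries, depend only on $k$ and $\delta$.
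\end{theorem}

\begin{proof}
Assume $\delta\le1$, and let $Z=|\sat(F)|$. Apply Lemma~\ref{lem:sparse} with $t=\lceil2^{k+1}\log(2/\eps)\rceil$ and $\eta=\delta/2^{k+2}$. We obtain formulas $G_1,\dots,G_M$ with $M=O(\eps^{-\delta/2})$.

If $G_i$ is wide, let $A_i$ be the set of assignments that satisfy its $t$ disjoint clauses. We can count and sample $A_i$ in polynomial time, and
\[
|A_i|\le(1-2^{-k})^t\,2^n\le\eps^22^n\le Z .
\]
If $G_i$ is small, let $A_i=\sat(G_i)$, so that again $|A_i|\le Z$. The oracle lets us count $A_i$, and it lets us sample $A_i$ by fixing the $O(t)$ variables of $G_i$ one at a time. In both cases $\sat(G_i)\subseteq A_i$.

We handle overlaps as Karp and Luby do~\cite{KL}. Choose $i$ with probability proportional to $|A_i|$, and choose $\alpha\in A_i$ uniformly. Return $\alpha$ if $G_i$ is the first formula in the list that $\alpha$ satisfies. This is a trial for $\sat(F)$ of weight $\sum_i|A_i|\le MZ$, and a run takes time $O^*(M)$. Sampling therefore takes expected time $O^*(M^2)=O^*(\eps^{-\delta})$.

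For the deterministic algorithm, note that the wide formulas have at most $M\eps^22^n=O(\eps^{3/2})2^n$ solutions in total. We may decrease $\eps$ so that it is below any given constant, and then this number is less than $\eps2^n$. Hence some small formula is satisfiable, and the oracle lets us find one of its solutions.
\end{proof}

It remains to implement the oracle. The preprints \cite[Theorem~1.1]{OpenAI} and \cite[Theorem~1]{Claude} announce results that imply the following statement. We rely on their restatement in~\cite{JLY} and have not checked their proofs.

\begin{quote}
\textbf{(C)} A deterministic algorithm counts the solutions of any $(\le3)$-CNF formula with at most $s$ variables and at most $s$ clauses in time $2^{o(s)}$.
\end{quote}

\begin{corollary}
\label{cor:all}
Assume \textnormal{(C)}, and fix $k\ge2$ and $\delta>0$. Given a $k$-CNF formula $F$ and an $\eps>0$ with $|\sat(F)|\ge\eps2^n$, a uniform solution can be sampled in expected time $O^*(\eps^{-\delta})$, and a solution can be found in deterministic time $O^*(\eps^{-\delta})$.
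\end{corollary}

\begin{proof}
A $(\le k)$-CNF can be converted into a $(\le3)$-CNF with the same number of solutions and linear blow-up, by introducing variables that are defined to equal the partial disjunctions of each clause. So by (C) each oracle call of Theorem~\ref{thm:reduction} can be answered in time $O(\eps^{-\delta/2})$. Apply that theorem with $\delta/2$.
\end{proof}

Under (C) this also answers the second question of~\cite{CNW}. Some such premise is unavoidable: every satisfiable formula has $\eps\ge2^{-n}$, so the conclusion for $k=3$ itself contradicts the Exponential Time Hypothesis.

\section{Conclusion}

We have lowered the exponent of Sample-2-SAT from $0.617$ to $0.203$. Under (C), every positive exponent is achievable for every $k$, while the exponent $0$ is impossible for sampling unless $NP=RP$.

The constant hidden in Theorem~\ref{thm:main} is large, since we use correlation decay close to its threshold. It would be interesting to obtain a comparable exponent with a practical algorithm. We also expect that softening only the edges at vertices of high degree would lower the exponent further. This would require versions of Lemma~\ref{lem:soft} and Theorem~\ref{thm:LLY} in which $\gamma$ varies from edge to edge.

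\appendix

\section{Verification of the uniqueness condition}
\label{app}

Fix $d\ge1$ and $\gamma\in[0,1)$. Let $x$ be the positive fixed point of $\phi$, and put $y=(1+\gamma x)/(1+x)\in(0,1)$. Then $x=y^d$, $1+\gamma x=y+y^{d+1}$ and $1-y=(1-\gamma)x/(1+x)$. It follows that
\[
\gamma=\Gamma_d(y):=y-\frac{1-y}{y^d},
\qquad
|\phi'(x)|=\frac{d(1-\gamma)x}{(1+x)(1+\gamma x)}=R_d(y):=\frac{d(1-y)}{y+y^{d+1}} .
\]
On $(0,1)$ the function $\Gamma_d$ is strictly increasing and $R_d$ is strictly decreasing. So if some $y_0\in(0,1)$ has $R_d(y_0)<1$, then every $\gamma\in[0,1)$ with $\gamma\ge\Gamma_d(y_0)$ is $d$-unique.

For $d=1,2,3,4$, the values $y_0=0.6,\ 0.65,\ 0.7,\ 0.754$ respectively give $R_d(y_0)<1$ and $\Gamma_d(y_0)<0$. For larger $d$ we use the following values, where $R_d$ and $\Gamma_d$ are rounded up.

\begin{center}
\begin{tabular}{c|cccccccc}
$d$ & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12\\ \hline
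$y_0$ & 0.8 & 0.825 & 0.844 & 0.8603 & 0.8741 & 0.886 & 0.9 & 0.91\\
$R_d(y_0)$ & 0.942 & 0.968 & 0.992 & 0.9993 & 0.9988 & 0.992 & 0.931 & 0.898\\
$\Gamma_d(y_0)$ & 0.1897 & 0.2700 & 0.3327 & 0.3948 & 0.4515 & 0.5036 & 0.5814 & 0.6310\\
$\gamma_{d+1}$ & 0.19 & 0.28 & 0.333 & 0.395 & 0.452 & 0.51 & 0.59 & 0.64
\end{tabular}
\end{center}

Thus, for each $d\le12$, every $\gamma\in[\gamma_{d+1},1)$ is $d$-unique. Since the sequence $\gamma_D$ is nondecreasing, $\gamma_D$ is $d$-unique whenever $d<D\le13$, as Theorem~\ref{thm:LLY} requires.

\end{document}
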